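\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Rank-one quantum colorings of spheres with quasi-polynomially many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The orthogonality graph of the unit sphere in dimension $n$ has chromatic
number exponential in $n$. Lalonde recently constructed quantum colorings of
this graph with about $n$ colors, using projections of exponential rank. He
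left open whether exponentially many colors are needed when the rank is
constant or polynomial in $n$. We show that they are not: projections of rank
one and $\exp(O(\log^2 n/\log\log n))$ colors suffice, for both the real and the
complex sphere. Hence the rank-one quantum chromatic number of every graph is
at most quasi-polynomial in its orthogonal rank. We also obtain an exact remote
preparation of real $q$-qubit states by a projective measurement on
$O(q^2/\log q)$ EPR pairs.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Two separated players who share entanglement can sometimes win the coloring
game of a graph with fewer colors than the graph needs classically. Cameron,
Montanaro, Newman, Severini and Winter \cite{CMNSW} described the winning
strategies in terms of projections. A \emph{rank-$r$ quantum $c$-coloring} of a
graph $G$ assigns to each vertex $v$ orthogonal projections
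$E_{v,1},\dots,E_{v,c}\in M_{rc}(\C)$ of rank $r$ such that
\[
 \sum_{a=1}^c E_{v,a}=I,\qquad
 E_{v,a}E_{w,a}=0\quad\text{for all $a$ and all edges $vw$}.
\]
The least such $c$ is denoted by $\chi_q^{(r)}(G)$, and the quantum chromatic
number is $\chi_q(G)=\min_r\chi_q^{(r)}(G)$. In the rank-one case the players
simply measure a maximally entangled state of local dimension $c$ in
orthonormal bases.

The \emph{orthogonal rank} $\xi(G)$ is the least $n$ for which the vertices of
$G$ can be mapped to unit vectors of $\C^n$ so that adjacent vertices receive
orthogonal vectors. It is related to the rank-one parameter and to the
chromatic number $\chi(G)$ as follows.

\begin{theorem*}[Cameron, Montanaro, Newman, Severini and Winter \cite{CMNSW}]
For every graph $G$,
\[
 \xi(G)\le\chi_q^{(1)}(G)\le\chi(G)\le(1+2\sqrt2)^{2\xi(G)}.
\]
\end{theorem*}

Scarpa and Severini \cite{SS} showed that the first inequality can be strict.
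To find out how large this gap can be, it is enough to study spheres. Regard
the unit spheres $S^{n-1}\subset\R^n$ and $S^{n-1}_\C\subset\C^n$ as graphs in
which two vectors are adjacent when they are orthogonal. Then $\xi(G)\le n$
exactly when there is a graph homomorphism from $G$ to $S^{n-1}_\C$. The
chromatic numbers of both spheres grow exponentially in $n$, by the theorem of
Frankl and R\"odl \cite{FR}.

Recently, Lalonde studied the quantum colorings of these graphs. Among his
results is the following.

\begin{theorem*}[O. Lalonde \cite{L}]
Let $n\ge3$ and $d=2^{\lfloor (n-1)/2\rfloor}$. If there is a Hadamard matrix
of order $n$, then $\chi_q^{(d)}(S^{n-1})=n$. If $d$ does not divide $rn$,
then $\chi_q^{(r)}(S^{n-1})>n$.
\end{theorem*}

Thus the quantum chromatic number of the sphere is linear in $n$, but a
coloring with $n$ colors requires exponential rank. In \cite[Section~6]{L}
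Lalonde raises the problem of the growth of $\chi_q^{(r)}(S^{n-1})$ when $r$ is
constant or polynomial in $n$, and points out that it might be exponential,
like that of the chromatic number. To our knowledge, all previous upper bounds
in this range are exponential. The purpose of this paper is to rule out
exponential growth for every $r$.

Write $\Tr$ for the usual trace and $\tr=\frac1N\Tr$ for the normalized trace
on $M_N(\C)$. A \emph{symmetry} is a self-adjoint unitary matrix. A rank-one
coloring with $N^2$ colors is available as soon as we can attach symmetries
$U(x)\in M_N(\C)$ to the points of the sphere so that $\tr(U(x)U(y))=0$ for
$x\perp y$ (Lemma~\ref{lem:bases}). The obvious way to achieve this is to
preserve all inner products. The next example shows that this costs exponential
dimension.

\begin{example}\label{ex:clifford}
Suppose that $U(x)\in M_N(\C)$, $x\in S^{n-1}$, are symmetries with
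$\tr(U(x)U(y))=\ip xy$. Expanding the square gives
\[
 \tr\Big(\big(U(x)-\textstyle\sum_i x_iU(e_i)\big)^2\Big)=0,
\]
so $U(x)=\sum_i x_iU(e_i)$. Since $U(x)^2=I$ for all $x$, the symmetries
$U(e_1),\dots,U(e_n)$ anticommute. Therefore $N\ge2^{\lfloor n/2\rfloor}$.
\end{example}

We therefore preserve inner products only up to a multiplier. A \emph{Gram
kernel} on a set $X$ is a function $k(x,y)=\ip{h(x)}{h(y)}$, where $h$ is a map
from $X$ to a finite-dimensional real inner product space. No continuity is
assumed. Logarithms are natural unless a base is shown.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every
$n\ge3$, with
\[
 B(n)=\exp\Big(C\,\frac{(\log n)^2}{\log\log n}\Big).
\]
There exist a power of two $N\le B(n)$, a Gram kernel $k$ on $S^{n-1}$ and
symmetries $U(x)\in M_N(\C)$, $x\in S^{n-1}$, such that
\[
 \tr(U(x)U(y))=\ip xy\,k(x,y),\qquad x,y\in S^{n-1}.
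\]
Moreover, for every $r\ge1$:
\begin{enumerate}
 \item $\chi_q^{(r)}(S^{n-1})\le\chi_q^{(r)}(S^{n-1}_\C)\le B(n)$.
 \item $\chi_q^{(r)}(G)\le B(n)$ for every graph $G$ with $\xi(G)\le n$.
\end{enumerate}
\end{theorem}

We do not determine the exact order of growth. In particular, it remains open
whether $B(n)$ can be replaced by a polynomial.

The proof separates two requirements: the factorization of the trace, which is
kept exact throughout, and the identity $U(x)^2=I$, which is reached only at
the end. In Section~\ref{sec:correction} we show that an error of size $4/n^2$
in this identity can be removed completely, at the price of a factor $2n$ in
the dimension (Theorem~\ref{thm:correction}). In Section~\ref{sec:aux} we reach
this accuracy by a short random walk in a ball of polylogarithmic dimension
(Theorem~\ref{thm:approx}). Section~\ref{sec:proof} contains the proof of
Theorem~\ref{thm:main} and an application to remote state preparation.

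\section{From almost unitary maps to quantum colorings}\label{sec:correction}

Let $\HH_N$ be the real space of Hermitian $N\times N$ matrices with the inner
product $\tr(AB)$. Let $X\subset S^{n-1}$. We call a map $W:X\to\HH_N$
\emph{admissible} if there is a Gram kernel $k$ on $X$ such that
\[
 \tr(W(x)W(y))=\ip xy\,k(x,y),\qquad x,y\in X.
\]
Sums, products and positive multiples of Gram kernels are Gram kernels, as one
sees by taking direct sums and tensor products of the underlying vectors. Both
$\ip xy$ and $\tr(F(x)F(y))$, for an arbitrary map $F:X\to\HH_N$, are Gram
kernels.

If $M$ is a power of two, let $Z^M_1,\dots,Z^M_M$ be the diagonal matrices
whose diagonals are the rows of a fixed $\pm1$ Hadamard matrix of order $M$.
The rows of that matrix are orthogonal, and so are its columns. This gives
\begin{equation}\label{eq:hadamard}
 \tr(Z^M_aZ^M_b)=\delta_{ab},\qquad
 \frac1M\sum_{a=1}^M Z^M_aYZ^M_a=\diag(Y),
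\end{equation}
where $\diag(Y)$ is the diagonal part of the $M\times M$ matrix $Y$.

\begin{lemma}\label{lem:glue}
Let $M$ be a power of two, let $X_1,\dots,X_M$ be a partition of $S^{n-1}$
(empty parts are allowed), and let $W_j:X_j\to\HH_D$ be admissible. Then the
map $W:S^{n-1}\to\HH_{MD}$ given by $W(x)=Z^M_j\otimes W_j(x)$ for $x\in X_j$
is admissible.
\end{lemma}

\begin{proof}
Write $\tr(W_j(x)W_j(y))=\ip xy\ip{h_j(x)}{h_j(y)}$, with $h_j$ taking values
in $K_j$. For $x\in X_j$, let $h(x)$ be the vector $h_j(x)$ regarded as an
element of $K_1\oplus\dots\oplus K_M$. By \eqref{eq:hadamard},
$\tr(W(x)W(y))=\ip xy\ip{h(x)}{h(y)}$ for all $x,y\in S^{n-1}$.
\end{proof}

The correction of errors rests on the linear map
$Y\mapsto\frac2n\Tr(Y)I-Y$ of $M_n(\C)$, which preserves the trace pairing. For
even $n$ this map extends the orthocomplementation of projections of rank
$n/2$, the exceptional case in Geh\'er's version of Wigner's theorem \cite{G}.
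We apply it to projections of rank one. For $x\in S^{n-1}$, put
\[
 P_x=xx^T,\qquad R_x=I-\frac n2P_x.
\]

\begin{lemma}\label{lem:PR}
For $x,y\in S^{n-1}$,
\[
 \tr(P_xP_y)=\frac1n\ip xy^2,\qquad
 \tr(R_xR_y)=\frac n4\ip xy^2,\qquad
 R_x^2=(I-P_x)+\Big(\frac n2-1\Big)^2P_x.
\]
\end{lemma}

\begin{proof}
The first identity is clear, and
$\Tr(R_xR_y)=n-\frac n2-\frac n2+\frac{n^2}4\ip xy^2$. The last one follows
from $R_x=(I-P_x)+(1-\frac n2)P_x$.
\end{proof}

So $x\mapsto R_x$ is admissible, although $R_x$ is the identity on $x^\perp$.
This lets us add an arbitrary small correction on $x^\perp$. The excess that
it creates on the line through $x$ is then absorbed by means of $P_x$.

\begin{theorem}\label{thm:correction}
Let $n\ge2$ and let $W:S^{n-1}\to\HH_D$ be an admissible map such that
\[
 0\le I-W(x)^2\le\frac4{n^2}I,\qquad x\in S^{n-1}.
\]
Then there is an admissible map $U:S^{n-1}\to\HH_{2nD}$ whose values are
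symmetries.
\end{theorem}

\begin{proof}
Put $\Delta(x)=I-W(x)^2$. Since $(\frac n2-1)^2\cdot\frac4{n^2}\le1$, we may
define
\[
 F(x)=\Big(I-\Big(\frac n2-1\Big)^2\Delta(x)\Big)^{1/2}.
\]
Consider the Hermitian matrices
\[
 Y_1(x)=(I-P_x)\otimes W(x),\quad
 Y_2(x)=R_x\otimes\Delta(x)^{1/2},\quad
 Y_3(x)=P_x\otimes F(x).
\]
For fixed $x$ they commute, because their first factors are functions of $P_x$
and their second factors are functions of $W(x)$. By Lemma~\ref{lem:PR},
\begin{align*}
 \sum_{i=1}^3Y_i(x)^2
 &=(I-P_x)\otimes\big(W(x)^2+\Delta(x)\big)\\
 &\quad+P_x\otimes\Big(\Big(\frac n2-1\Big)^2\Delta(x)+F(x)^2\Big)=I.
\end{align*}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and set
\[
 U(x)=\sum_{i=1}^3\sigma_i\otimes Y_i(x)\in\HH_{2nD}.
\]
The $\sigma_i$ are anticommuting symmetries and the $Y_i(x)$ commute. Hence the
mixed terms in $U(x)^2$ cancel, and $U(x)^2=I$.

Let $k$ be a Gram kernel with $\tr(W(x)W(y))=\ip xy\,k(x,y)$. Using
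$\tr(\sigma_i\sigma_j)=\delta_{ij}$ and Lemma~\ref{lem:PR}, we obtain
\[
 \tr(U(x)U(y))=\sum_{i=1}^3\tr(Y_i(x)Y_i(y))=\ip xy\,k'(x,y),
\]
where
\begin{align*}
 k'(x,y)&=\tr\big((I-P_x)(I-P_y)\big)\,k(x,y)
   +\frac n4\ip xy\tr\big(\Delta(x)^{1/2}\Delta(y)^{1/2}\big)\\
  &\quad+\frac1n\ip xy\tr\big(F(x)F(y)\big).
\end{align*}
Each summand is a positive multiple of a product of Gram kernels. Thus $U$ is
admissible.
\end{proof}

The passage from symmetries to colorings uses a basis of unitaries, as in
teleportation and dense coding \cite{W}. It is the matrix analogue of the
Fourier argument in \cite[Proposition~7]{CMNSW}.

\begin{lemma}\label{lem:bases}
Let $U:S^{n-1}\to\HH_N$ be an admissible map whose values are symmetries. Then
there are orthonormal bases $u_1(x),\dots,u_{N^2}(x)$ of $\C^{N^2}$,
$x\in S^{n-1}$, such that
\[
 \ip{u_a(x)}{u_a(y)}=\tr(U(x)U(y))\qquad\text{for all }a,x,y.
\]
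In particular, $\chi_q^{(r)}(S^{n-1})\le N^2$ for every $r\ge1$.
\end{lemma}

\begin{proof}
Identify $\C^{N^2}$ with $M_N(\C)$, with the inner product $\tr(A^*B)$. Let
$V_1,\dots,V_{N^2}$ be an orthonormal basis consisting of unitaries, for
instance the products of powers of the cyclic shift and of
$\diag(e^{2\pi ij/N})_{j}$. Put $u_a(x)=U(x)V_a$. Left multiplication by $U(x)$
is unitary, so these vectors form an orthonormal basis for each $x$. Also,
\[
 \ip{u_a(x)}{u_a(y)}=\tr(V_a^*U(x)U(y)V_a)=\tr(U(x)U(y)),
\]
which vanishes if $x\perp y$. The projections
$E_{x,a}=u_a(x)u_a(x)^*\otimes I_r$ form a rank-$r$ quantum $N^2$-coloring.
\end{proof}

\section{Auxiliary results on almost unitary admissible maps}\label{sec:aux}

Throughout this section, $n\ge16$ and $m$ are powers of two, and $\delta$ is a
real number, such that
\begin{equation}\label{eq:standing}
 \frac1n\le\delta<\frac14,\qquad m\ge\frac{6\log(4n)}{\delta^2}.
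\end{equation}
By a \emph{sign matrix} we mean an $m\times n$ matrix with entries
$\pm m^{-1/2}$. We need the following form of the Johnson--Lindenstrauss
estimate, due to Achlioptas \cite{A}. If the entries of a sign matrix $A$ are
chosen independently and uniformly, then for every unit vector $u\in\R^n$,
\begin{equation}\label{eq:JL}
 \mathbb P\big(\big|\|Au\|^2-1\big|>\delta\big)
 \le2\exp\Big(-\frac m2\Big(\frac{\delta^2}2-\frac{\delta^3}3\Big)\Big)
 \le2e^{-m\delta^2/6}.
\end{equation}

\begin{lemma}\label{lem:partition}
There are sign matrices $A_1,\dots,A_{n^2}$ and a partition
$X_1,\dots,X_{n^2}$ of $S^{n-1}$ such that
\[
 \big|\|A_jZ^n_ax\|^2-1\big|\le2\delta,\qquad x\in X_j,\quad 1\le a\le n.
\]
\end{lemma}

\begin{proof}
Call a sign matrix $A$ good for $u\in S^{n-1}$ if
$|\|AZ^n_au\|^2-1|\le\delta$ for all $a$. By \eqref{eq:standing},
\eqref{eq:JL} and the union bound, a random sign matrix is good for a given $u$
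with probability at least $1/2$.

Let $\eta=\delta/(2n)$ and let $\mathcal N$ be a maximal $\eta$-separated
subset of $S^{n-1}$. Comparing volumes and using $n\ge16$, we get
\[
 |\mathcal N|\le(3/\eta)^n\le(6n^2)^n<2^{n^2}.
\]
Choose $n^2$ sign matrices independently at random. The probability that some
point of $\mathcal N$ has no good matrix among them is at most
$|\mathcal N|2^{-n^2}<1$. We fix a choice $A_1,\dots,A_{n^2}$ for which this
does not happen.

Given $x\in S^{n-1}$, choose $u\in\mathcal N$ with $\|x-u\|\le\eta$, choose $j$
such that $A_j$ is good for $u$, and place $x$ in $X_j$. Since
$\|A_j\|^2\le\Tr(A_j^TA_j)=n$, we have
\[
 \big|\|A_jZ^n_ax\|^2-\|A_jZ^n_au\|^2\big|\le n\|x-u\|\,\|x+u\|\le\delta
\]
for all $a$, and the assertion follows.
\end{proof}

Give the set
\[
 \Omega=\{-1,1\}\times\{1,\dots,n\}\times\{1,\dots,m\}
\]
the uniform probability measure. The next lemma provides vectors in $\R^m$
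whose lengths are only approximately one, but whose first two moments are
exact.

\begin{lemma}\label{lem:moments}
Let $X$ be one of the sets in Lemma~\ref{lem:partition}. There is a map
$z:X\times\Omega\to\R^m$ such that, for all $x,y\in X$ and $\omega\in\Omega$,
\begin{enumerate}
 \item $1-4\delta\le\|z(x,\omega)\|^2\le1$;
 \item $\E\,z(x,\cdot)=0$;
 \item $\E\,z(x,\cdot)z(y,\cdot)^T=\kappa\ip xy I_m$, where
 $\kappa=\frac1{(1+2\delta)m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the sign matrix belonging to $X$. For $\omega=(s,a,b)$, put
\[
 z(x,\omega)=\frac s{\sqrt{1+2\delta}}\,Z^m_bAZ^n_ax.
\]
Part (1) follows from Lemma~\ref{lem:partition} and the inequality
$\frac{1-2\delta}{1+2\delta}\ge1-4\delta$. Averaging over $s$ gives (2).
Averaging over $a$ and then over $b$, we find from \eqref{eq:hadamard} that
\[
 (1+2\delta)\,\E\,z(x,\cdot)z(y,\cdot)^T=\diag\big(A\diag(xy^T)A^T\big).
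\]
The $l$-th diagonal entry on the right is
$\sum_iA_{li}^2x_iy_i=\ip xy/m$, which proves (3).
\end{proof}

Dividing $z$ by its length could destroy (3). Instead, we add independent
copies of $z$, each rotated so as to be orthogonal to the sum built so far.
Steps of this kind, whose effect on the norm does not depend on their sign, are
familiar from the games of Spencer \cite{S} and of Kohn and Serfaty \cite{KS}.
Repeating independent trials to shrink a remainder is also standard in remote
state preparation \cite{BDSSTW}.

\begin{lemma}\label{lem:walk}
Let $X$ be as in Lemma~\ref{lem:moments}. For every $t\ge0$ there are a map
$v_t:X\times\Omega^t\to\R^{m+1}$ and a Gram kernel $k_t$ on $X$ such that
\[
 0\le1-\|v_t(x,\omega)\|^2\le(4\delta)^t,\qquad
 \E\,\ip{v_t(x,\cdot)}{v_t(y,\cdot)}=\ip xy\,k_t(x,y)
\]
for all $x,y\in X$ and $\omega\in\Omega^t$.
\end{lemma}

\begin{proof}
For each $v$ in the closed unit ball of $\R^{m+1}$, the space $v^\perp$ has
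dimension at least $m$. We can therefore fix a real $(m+1)\times m$ matrix
$T(v)$ with
\begin{equation}\label{eq:T}
 v^TT(v)=0,\qquad T(v)^TT(v)=(1-\|v\|^2)I_m.
\end{equation}
We argue by induction on $t$, starting from $v_0=0$ and $k_0=0$. Suppose that
$v_t$ and $k_t$ have been constructed. For $\omega\in\Omega^t$ and
$\omega'\in\Omega$, define
\[
 T_x(\omega)=T(v_t(x,\omega)),\qquad
 v_{t+1}(x,\omega,\omega')=v_t(x,\omega)+T_x(\omega)z(x,\omega').
\]
By \eqref{eq:T},
\[
 1-\|v_{t+1}(x,\omega,\omega')\|^2
 =\big(1-\|v_t(x,\omega)\|^2\big)\big(1-\|z(x,\omega')\|^2\big).
\]
This lies in $[0,(4\delta)^{t+1}]$ by Lemma~\ref{lem:moments}(1).

Now fix $\omega$ and average over $\omega'$. The two mixed terms in the inner
product vanish by Lemma~\ref{lem:moments}(2), and Lemma~\ref{lem:moments}(3)
gives
\begin{align*}
 &\E_{\omega'}\ip{v_{t+1}(x,\omega,\omega')}{v_{t+1}(y,\omega,\omega')}\\
 &\qquad=\ip{v_t(x,\omega)}{v_t(y,\omega)}
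   +\kappa\ip xy\Tr\big(T_x(\omega)^TT_y(\omega)\big).
\end{align*}
Averaging over $\omega$, we obtain the required identity with
\[
 k_{t+1}(x,y)=k_t(x,y)+\kappa\,\E_\omega\Tr\big(T_x(\omega)^TT_y(\omega)\big).
\]
For each $\omega$, the last trace is the Hilbert--Schmidt inner product of
$T_x(\omega)$ and $T_y(\omega)$. Since $\Omega^t$ is finite, $k_{t+1}$ is a
Gram kernel.
\end{proof}

We now turn vectors into matrices by means of a Clifford algebra, following
Tsirelson \cite{T}. All steps of the walk take place in the same space
$\R^{m+1}$, so the exponential cost in Example~\ref{ex:clifford} is paid only
once, and only in the small dimension $m+1$.

\begin{theorem}\label{thm:approx}
For every $t\ge1$ there is an admissible map $W:S^{n-1}\to\HH_D$, where
$D=n^2\,2^{m/2}(2nm)^t$, such that
\[
 0\le I-W(x)^2\le(4\delta)^tI,\qquad x\in S^{n-1}.
\]
\end{theorem}

\begin{proof}
As $m$ is even, there are $m+1$ pairwise anticommuting symmetries
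$\gamma_1,\dots,\gamma_{m+1}$ of size $2^{m/2}$. For $v\in\R^{m+1}$, put
$\gamma(v)=\sum_iv_i\gamma_i$. Then
\[
 \gamma(v)^2=\|v\|^2I,\qquad \tr(\gamma(v)\gamma(w))=\ip vw.
\]
Take the partition of Lemma~\ref{lem:partition}. On each part $X_j$, let $v_t$
and $k_t$ be given by Lemma~\ref{lem:walk}, and define the block diagonal
matrix
\[
 W_j(x)=\bigoplus_{\omega\in\Omega^t}\gamma(v_t(x,\omega)).
\]
It has size $2^{m/2}(2nm)^t$ and satisfies $0\le I-W_j(x)^2\le(4\delta)^tI$.
Since the trace is normalized,
\[
 \tr(W_j(x)W_j(y))=\E\,\ip{v_t(x,\cdot)}{v_t(y,\cdot)}=\ip xy\,k_t(x,y),
\]
so $W_j$ is admissible. Let $W$ be the map given by Lemma~\ref{lem:glue} with
$M=n^2$. For $x\in X_j$ we have $W(x)^2=I\otimes W_j(x)^2$, which gives the
required bounds.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $L(n)=(\log n)^2/\log\log n$. All implied constants below are absolute.
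First let $n$ be a sufficiently large power of two, and put
\[
 \delta=(\log n)^{-1/4},\qquad
 t=\Big\lceil\frac{16\log n}{\log\log n}\Big\rceil.
\]
Let $m$ be the least power of two with $m\ge6\delta^{-2}\log(4n)$. Then
$m=O((\log n)^{3/2})$. For large $n$ we have $1/n\le\delta\le1/16$, so
\eqref{eq:standing} holds and
\[
 (4\delta)^t\le\delta^{t/2}=(\log n)^{-t/8}\le n^{-2}.
\]
Hence Theorem~\ref{thm:correction} applies to the map given by
Theorem~\ref{thm:approx}. We obtain an admissible map
$U:S^{n-1}\to\HH_N$ whose values are symmetries, with
\[
 N=2n^3\,2^{m/2}(2nm)^t.
\]
This is a power of two, and
\[
 \log N=\log(2n^3)+\frac m2\log2+t\log(2nm)=O(L(n)).
\]

For an arbitrary $n\ge3$, let $n'\ge n$ be the least power of two to which the
preceding argument applies. The restriction of an admissible map from
$S^{n'-1}$ to $S^{n-1}$ is admissible. For all but finitely many $n$ we have
$n'<2n$, so $L(n')=O(L(n))$. This proves the first assertion.

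The map $x\mapsto(\operatorname{Re}x,\operatorname{Im}x)$ is a graph
homomorphism from $S^{n-1}_\C$ to $S^{2n-1}$, and $S^{n-1}$ is a subgraph of
$S^{n-1}_\C$. Rank-$r$ quantum colorings pull back along graph homomorphisms.
By Lemma~\ref{lem:bases} in dimension $2n$,
\[
 \chi_q^{(r)}(S^{n-1})\le\chi_q^{(r)}(S^{n-1}_\C)\le\chi_q^{(r)}(S^{2n-1})
 \le\exp\big(O(L(2n))\big)=\exp\big(O(L(n))\big),
\]
uniformly in $r$. This gives (1) after enlarging $C$. Finally, a graph with
$\xi(G)\le n$ has a homomorphism to $S^{n-1}_\C$, so (2) follows from (1).
\end{proof}

The factorization in Theorem~\ref{thm:main} contains more information than
orthogonality. In \emph{exact remote state preparation}, Alice is given a
description of a state $x$. She measures her half of a shared entangled state
and sends the outcome to Bob, who must then produce $x$ without error. Lalonde
\cite{L} calls a protocol \emph{restricted} if the shared state is maximally
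entangled and Alice's measurement on her half is projective. Teleportation is
not of this form, because it involves an extra register holding $x$. For real
states of $q\ge3$ qubits, the restricted protocol of \cite{L} sends $q$ bits
but needs $2^{q-1}-1$ EPR pairs to run. Both resources can be made polynomial
in $q$ at the same time.

\begin{corollary}
For every $q\ge2$ there is a restricted exact remote state preparation protocol
for the real states of $q$ qubits that uses $O(q^2/\log q)$ EPR pairs and the
same number of classical bits. Alice's measurement has rank one.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $n=2^q$, and write
$k(x,y)=\ip{h(x)}{h(y)}$. Since $k(x,x)=\tr(U(x)^2)=1$, each $h(x)$ is a unit
vector. The bases of Lemma~\ref{lem:bases} satisfy
\[
 \ip{u_a(x)}{u_a(y)}=\ip{x\otimes h(x)}{y\otimes h(y)}.
\]
We use the usual linear extension argument for maps that preserve inner
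products (compare \cite{M}). For fixed $a$, corresponding linear combinations
of the vectors $u_a(x)$ and $x\otimes h(x)$ have equal norms. Hence
$u_a(x)\mapsto x\otimes h(x)$ extends to a linear isometry on the span of the
$u_a(x)$. After enlarging the second tensor factor, it extends further to a
linear isometry $J_a:\C^{N^2}\to\C^n\otimes K$ with $K$ finite-dimensional.

Let Alice and Bob share the standard maximally entangled state of local
dimension $N^2$. Given $x$, Alice measures in the basis
$(\overline{u_a(x)})_a$ and sends the outcome $a$. Bob then holds $u_a(x)$. He
applies $J_a$, which does not depend on $x$, and discards the factor $K$. This
leaves him with $x$. The protocol uses $2\log_2N=O(q^2/\log q)$ EPR pairs and
as many bits.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A}
Achlioptas, D.: Database-friendly random projections: Johnson--Lindenstrauss
with binary coins, J. Comput. System Sci. 66, 671--687 (2003)

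\bibitem{BDSSTW}
Bennett, C. H., DiVincenzo, D. P., Shor, P. W., Smolin, J. A., Terhal, B. M.,
Wootters, W. K.: Remote state preparation, Phys. Rev. Lett. 87, 077902 (2001)

\bibitem{CMNSW}
Cameron, P. J., Montanaro, A., Newman, M. W., Severini, S., Winter, A.: On the
quantum chromatic number of a graph, Electron. J. Combin. 14, R81 (2007)

\bibitem{FR}
Frankl, P., R\"odl, V.: Forbidden intersections, Trans. Amer. Math. Soc. 300,
259--286 (1987)

\bibitem{G}
Geh\'er, G. P.: Wigner's theorem on Grassmann spaces, J. Funct. Anal. 273,
2994--3001 (2017)

\bibitem{KS}
Kohn, R. V., Serfaty, S.: A deterministic-control-based approach to motion by
curvature, Comm. Pure Appl. Math. 59, 344--407 (2006)

\bibitem{L}
Lalonde, O.: Quantum colorings of spheres, arXiv:2606.10872 (2026)

\bibitem{M}
Moln\'ar, L.: Transformations on the set of all $n$-dimensional subspaces of a
Hilbert space preserving principal angles, Comm. Math. Phys. 217, 409--421
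(2001)

\bibitem{SS}
Scarpa, G., Severini, S.: Kochen--Specker sets and the rank-1 quantum chromatic
number, IEEE Trans. Inform. Theory 58, 2524--2529 (2012)

\bibitem{S}
Spencer, J.: Balancing games, J. Combin. Theory Ser. B 23, 68--74 (1977)

\bibitem{T}
Tsirelson, B. S.: Quantum analogues of the Bell inequalities. The case of two
spatially separated domains, J. Soviet Math. 36, 557--570 (1987)

\bibitem{W}
Werner, R. F.: All teleportation and dense coding schemes, J. Phys. A 34,
7081--7094 (2001)

\end{thebibliography}
\end{document}
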